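# Interference Alignment and the High-Resolution Rate Region of $K$ Correlated Gaussian Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate region of quadratic Gaussian distributed source coding is known for two encoders, but for more encoders only under special correlation structures. We determine it to first order at high resolution for any number of sources. The eigenvalues of the covariance matrix and the distortion targets may be arbitrary powers of a large parameter, and the result holds for almost every choice of eigenvectors. It also covers the CEO problem with a vector source and scalar sensors. First, we show that the region is given by an explicit linear program. It is achieved by codes of block length one, built from the monomial construction that Cadambe and Jafar introduced for the interference channel. Second, we prove a matching outer bound that holds at every finite resolution up to an additive constant. Third, we show that quantize-and-bin can lose an arbitrarily large factor for almost every geometry. For example, $2k$ sensors observing a $k$-dimensional source can convey a linear function of it at less than twice the centralized rate, whereas Gaussian quantize-and-bin needs $k$ times that rate.

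## I. Introduction

In distributed source coding, separate encoders observe correlated sources, and one decoder must reproduce some of the sources within given distortions. The Gaussian case with squared error is a classical open problem of network information theory. The standard scheme, due to Berger and Tung [1], quantizes each source and then bins the quantizer outputs.

This scheme is optimal for two encoders [2], [3], for the scalar CEO problem [4], [5], and for many-help-one problems on Gauss–Markov trees [6]. It also gives the sum rate under further conditions on the covariance [7]. For the vector CEO problem, outer bounds are known [8] but do not match in general. Zamir and Berger [9] showed that binning is asymptotically optimal when the source is fixed and all distortions vanish. In their limit every source is described far more finely than it can be predicted from the others, so helpers and strong correlations play no role at first order.

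Quantize-and-bin is not optimal in general. Following Körner and Marton [10], Krithivasan and Pradhan [11] showed that lattice codes do better when the decoder wants the difference of two nearly equal sources. Bounded-gap results for small problems of this kind appear in [12], [13]. To our knowledge, no first-order characterization is available for general $K$ with strong correlations and unequal distortions. We let all these quantities scale as powers of one parameter, as [14] did for interference channels, and ask:

**Question 1:** *What is the first-order rate region of $K$ correlated Gaussian sources with an arbitrary spread of eigenvalues and distortions?*

Cut-set bounds turn out to be too weak to answer this.

**Question 2:** *Which outer bound replaces them, and does it hold at finite resolution?*

The gain in [11] relies on a special geometry: the desired function is nearly orthogonal to the dominant component of the sources. One might expect it to disappear for a typical covariance matrix.

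**Question 3:** *Is quantize-and-bin optimal to first order when the eigenvectors are in general position?*

### A. Overview of Results

Theorem 1 answers Question 1. Think of each source as a string of digits. At each depth, the digits sent by the encoders satisfy some linear relations. A relation can recover a wanted digit at its own depth, and a spare relation can recover a wanted digit at any coarser depth. A rate tuple is achievable exactly when this supply covers the demand.

Theorem 2 answers Question 2 by proving the same accounting for every code, up to a constant number of bits. Theorem 3 answers Question 3 in the negative and gives the optimal many-help-one sum rate in closed form.

The main tool comes from Cadambe and Jafar [15]. They observed that the monomials of bounded degree in several commuting quantities form a set that hardly grows when multiplied by any one of them, and they used such monomials as beamforming directions. We use them as the multipliers of a hash function. The hash then commutes, at negligible cost in rate, with many irrational linear combinations at once.

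Several earlier ideas are close to ours. Motahari et al. [16] carried the monomial construction over to real scalar channels. Over finite fields, the analogue of our single-scale example is the repair of a node in an MDS code. Its cut-set bound is due to Dimakis et al. [17], and it was attained through alignment in [18]. Sun [19] studies generic distributed linear computation over large finite fields. Multiplying and then quantizing coarsely is used for repair over prime fields by Con and Tamo [20], and reduction modulo a lattice is used for source coding in [11], [21]. Our contributions are the monomial hash for real sources, the transfer of spare relations between depths, and the matching multi-scale converse.

We do not determine the exact region at finite resolution. Our achievability result also excludes a null set of geometries, which contains those of the type studied in [11].

## II. System Model

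Logarithms are to base 2. We write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to the nearest integer. For a nonnegative vector $v$, $\mathrm{top}_k(v)$ is the sum of its $k$ largest entries.

There are $K$ sources, i.i.d. over time, given by
$$X_j=\sum_{l=1}^{L}h_{jl}\,Q^{-\sigma_l}S_l+Q^{-\alpha_j}N_j,\qquad j\in[K]=\{1,\dots,K\}.\tag{1}$$
Here $L\le K$, the $S_l$ and $N_j$ are independent real standard Gaussians, and $Q\ge2$ is the resolution parameter. The exponents satisfy $0=\sigma_1\le\dots\le\sigma_L<\infty$ and $\alpha_j\in[0,\infty]$. We assume that at most $L$ of the $\alpha_j$ are infinite, as is necessary for a nonsingular covariance matrix.

Encoder $j$ maps $n$ samples of $X_j$ to a message $U_j$ with at most $2^{nR_j}$ values. From all the messages, the decoder reproduces each $X_j$ with average mean squared error $D_j$. The target is $D_j\approx Q^{-2\delta_j}$, where $\delta_j$ is finite and $0\le\delta_j\le\alpha_j$. A source with $\delta_j=0$ is only a helper.

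Two special cases are of particular interest.

- **The multiterminal problem.** Take $L=K$, all $\alpha_j=\infty$, and $h$ orthogonal. The covariance matrix has the columns of $h$ as eigenvectors and the $Q^{-2\sigma_l}$ as eigenvalues.
- **The vector CEO problem.** Some sources are noisy sensors with $\delta_j=0$. The others are noiseless functions of the hidden vector, and their encoders are silent.

### A. The High-Resolution Rate Region

The region $\mathcal R$ consists of all $r\in\mathbb R_+^K$ with the following property. For every $\epsilon>0$ and all large $Q$, some code satisfies
$$R_j\le(r_j+\epsilon)\log Q,\qquad D_j\le Q^{-2(\delta_j-\epsilon)}\qquad\text{for all }j.$$

### B. Generic Sources

Let $h_i^{[k]}$ denote the first $k$ entries of row $i$ of $h$. We call $h$ *nondegenerate* if, for every $k\le L$ and every $B\subseteq[K]$ of size $k$, the vectors $h_j^{[k]}$, $j\in B$, form a basis of $\mathbb R^k$. For each such $B$ and each $i\in[K]$, we can then write
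$$h_i^{[k]}=\sum_{j\in B}c_{ij}\,h_j^{[k]}.\tag{2}$$
We call $h$ *generic* if, in addition, for every such $B$ the numbers $c_{ij}$ with $i\notin B$ and $j\in B$ are algebraically independent over $\mathbb Q$.

These numbers are the usual coordinates of the span of the first $k$ columns of $h$ in a Grassmannian. They have a joint density when $h$ has a density, and also when $h$ is a Haar-random orthogonal matrix. There are only countably many rational polynomials, so in both cases $h$ is almost surely generic.

## III. Alignment through Source Design

We begin with an example in which we may choose the coefficients. Let $q$ be a positive integer, let $|X_1|,|X_2|\le1/8$, and put
$$X_4=X_1+X_2,\qquad X_3=X_1-X_2-X_4/q.$$
The decoder wants $X_4$ to precision $1/q^2$, and encoder 4 is silent. Describing two of the other sources to that precision costs about $4\log q$ bits.

Instead, let encoders 1, 2 and 3 each send $\lfloor16q\{qX_j\}\rfloor$. The decoder then knows each $qX_j$ modulo 1 to within $1/(16q)$. It uses the two identities
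$$qX_1-qX_2-qX_3=X_4,\qquad qX_1+qX_2=qX_4.$$
Since $|X_4|\le1/4$, the first gives $X_4$ to within $3/(16q)$. The second gives $qX_4$ modulo 1 to within $1/(8q)$. Together they give $X_4$ to within $1/(8q^2)$, at a total cost of $3\log q+12$ bits.

Each encoder sent only fine digits, yet the first identity turned them into the coarse digits of $X_4$. This worked because both identities have integer coefficients on the left. For irrational $c$, the value $\{cx\}$ is not a function of $\{x\}$. Monomials remove this obstacle.

## IV. The Rate Region for $K$ Sources: Alignment through Hashing

We say that the amplitude $Q^{-t}$ lies at *depth* $t$. Let $0=t_0<t_1<\dots<t_m$ be the distinct finite values among the $\sigma_l$, $\alpha_j$ and $\delta_j$. *Band* $b$ is the interval $(t_{b-1},t_b]$, of width $w_b=t_b-t_{b-1}$. Define
$$k_b=\#\{l:\sigma_l\le t_{b-1}\},\qquad \mathcal A_b=\{j:\alpha_j\ge t_b\},\qquad \mathcal D_b=\{j:\delta_j\ge t_b\}\subseteq\mathcal A_b.$$
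In band $b$, then, $k_b$ components are visible, the sources in $\mathcal A_b$ are above their own noise, and the sources in $\mathcal D_b$ are wanted.

An *allocation* is an array of numbers $p_{jb}\in[0,1]$ with $p_{jb}=0$ for $j\notin\mathcal A_b$. Put $\bar p_{jb}=1$ for $j\in\mathcal D_b$, and $\bar p_{jb}=p_{jb}$ otherwise. The *surplus* of band $b$ is
$$s_b(p)=\sum_{j=1}^Kp_{jb}-\mathrm{top}_{k_b}(\bar p_{1b},\dots,\bar p_{Kb}).$$

**Theorem 1.** *Let $h$ be generic. Then $r\in\mathcal R$ if and only if some allocation $p$ satisfies*
$$r_j\ge\sum_{b=1}^mw_b\,p_{jb}\quad(j\in[K]),\qquad\qquad\sum_{b=a}^mw_b\,s_b(p)\ge0\quad(1\le a\le m).\tag{3}$$
*Every point of $\mathcal R$ is achieved by codes of block length one in which the encoders with $r_j=0$ are silent.*

Since $\mathrm{top}_k(v)=\min_\tau\big(k\tau+\sum_j(v_j-\tau)^+\big)$, the conditions (3) form a linear program with $O(K^2)$ variables.

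The converse follows from Theorem 2 in Section V. For achievability, we first prove a lemma on hashing and then treat a case with four sources. The general proof is in the Appendix.

### A. Monomial Hashes

**Lemma 1.** *Let $u_1,\dots,u_M$ be real numbers that are linearly independent over $\mathbb Q$, and let $0<\eta<1/5$. There are $T>1$ and $\gamma>0$ with the following property. Suppose $\max_i|u_i'-u_i|\le\gamma$ and $Z\ge T$, and put*
$$\Lambda=\left\lceil\frac{\log(TZ)}{M\log(1/(5\eta))}\right\rceil.$$
*Then there are $\xi_1,\dots,\xi_\Lambda\in[1,2]$ such that, for every real $z$,*
$$|z|\le Z\ \text{ and }\ \|\xi_\kappa u_i'z\|\le\eta\ \text{ for all }\kappa,i\quad\Longrightarrow\quad|z|<T.\tag{4}$$

*Proof.* Choose a trigonometric polynomial $\varphi$ on $(\mathbb R/\mathbb Z)^M$ that dominates the indicator of $[-2\eta,2\eta]^M$ and has mean $\hat\varphi(0)<(5\eta)^M$. Each of its finitely many nonzero frequencies $\nu$ has $\langle\nu,u\rangle\ne0$. Take $\gamma\le1$ so small that $|\langle\nu,u'\rangle|\ge|\langle\nu,u\rangle|/2$ for all of them. For $\xi$ uniform on $[1,2]$,
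$$\Pr\big(\|\xi u_i'z\|\le2\eta\text{ for all }i\big)\le\hat\varphi(0)+\sum_{\nu\ne0}\frac{2|\hat\varphi(\nu)|}{\pi|z|\,|\langle\nu,u\rangle|}.$$
If $T$ is large, this is at most $(5\eta)^M$ for all $|z|\ge T$.

Let $u^*=1+\max_i|u_i|$, and cover $[T,Z]$ by a grid of spacing $\eta/(2u^*)$. If $z$ violates (4), then a grid point next to $|z|$ satisfies all the inequalities with $2\eta$ in place of $\eta$. For independent uniform $\xi_\kappa$, this has probability at most
$$(1+2u^*Z/\eta)(5\eta)^{M\Lambda}\le\frac{1+2u^*Z/\eta}{TZ}.$$
The right side is less than one once $T>1+2u^*/\eta$. ∎

Fix integers $d\ge1$ and $A>5(K+2)$, and put $\eta=(K+2)/A$. Let $g_1,\dots,g_e$, with $e\le K^2$, be real *generators*. They may depend on $Q$, but must converge to algebraically independent limits as $Q\to\infty$. Following [15], define
$$\mathcal M_d=\{g_1^{a_1}\cdots g_e^{a_e}:0\le a_1,\dots,a_e<d\}.$$
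If $e=0$, this set is $\{1\}$. Its essential property is
$$\mathcal M_d\subseteq\mathcal M_{d+1},\qquad g_i\mathcal M_d\subseteq\mathcal M_{d+1}\quad\text{for every }i.\tag{5}$$

The limits of the $d^e$ monomials in $\mathcal M_d$ are linearly independent over $\mathbb Q$. So for large $Q$, Lemma 1 applies with $u'=\mathcal M_d$, and $T$ does not depend on $Q$. Take the multipliers $\xi_\kappa$ that it provides. The *hash of $x$ with scale $V$ and range $Z$* is the list
$$\lfloor A\{\xi_\kappa\mu Vx\}\rfloor,\qquad 1\le\kappa\le\Lambda,\quad\mu\in\mathcal M_{d+1}.$$
Its length in bits is at most
$$\theta(d,A)\log Z+O(1),\qquad\theta(d,A)=\Big(1+\frac1d\Big)^{K^2}\frac{\log A}{\log\big(A/(5K+10)\big)}.\tag{6}$$
The factor $\theta(d,A)$ tends to 1 as $d,A\to\infty$.

Suppose that for each $j$ in some set $J\subseteq[K]$, two numbers with difference $\Delta_j$ have the same hash. Then $\|\xi_\kappa\mu V\Delta_j\|<1/A$ for all $\mu\in\mathcal M_{d+1}$. By (5), if each $f_j$ is a generator or $\pm1$, then
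$$\Big\|\xi_\kappa\mu V\sum_{j\in J}f_j\Delta_j\Big\|\le K/A\qquad\text{for all }\kappa\text{ and all }\mu\in\mathcal M_d.$$
The products $\xi_\kappa\mu$ are bounded, and $K/A<\eta$. Hence (4) gives the following rule for large $Q$:
$$z=V\sum_{j\in J}f_j\Delta_j+o(1)\ \text{ and }\ |z|\le Z\quad\Longrightarrow\quad|z|<T.\tag{7}$$
One hash thus serves all of these linear combinations at once.

All our codes use the same decoder. Call a realization *typical* if $|S_l|,|N_j|\le\log Q$ for all $l$ and $j$. The decoder outputs the sources of any typical realization that agrees with the received hashes, or zero if there is none.

The probability of an atypical realization decays faster than every power of $Q$, and the output is always $O(\log Q)$. By the Cauchy–Schwarz inequality, atypical realizations therefore contribute negligibly to the distortion. It suffices to bound the differences $\Delta_j$ between the sources of two typical realizations with equal hashes.

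### B. Achievability for Four Sources

Let $K=4$, $L=2$ and $\sigma_1=\sigma_2=0$. Sources 1, 2 and 3 are helpers with $\alpha_j=1$. Source 4 is noiseless and has $\delta_4=1$. We show that $(\frac12,\frac12,\frac12,0)\in\mathcal R$.

Apply (2) with $B=\{1,2\}$, and take the generators
$$g_1=c_{41},\qquad g_2=c_{42},\qquad g_3=c_{31}+Q^{-1/2}c_{41},\qquad g_4=c_{32}+Q^{-1/2}c_{42}.$$
Their limits are algebraically independent because $h$ is generic. Each helper sends its hash with scale $V=Q^{1-\epsilon}$ and range $Z=Q^{1/2+\epsilon}$.

For two typical realizations, we have
$$g_3\Delta_1+g_4\Delta_2-\Delta_3=Q^{-1/2}\Delta_4+O(Q^{-1}\log Q),$$
$$g_1\Delta_1+g_2\Delta_2=\Delta_4+O(Q^{-1}\log Q).$$
These replace the two identities of Section III.

Suppose the hashes agree. Since $\Delta_4=O(\log Q)$, rule (7) applied to the first relation gives $Q^{1/2-\epsilon}|\Delta_4|<T$. Hence $Q^{1-\epsilon}|\Delta_4|<TQ^{1/2}\le Z$. Rule (7) applied to the second relation now gives $|\Delta_4|<TQ^{-1+\epsilon}$.

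By (6), each helper uses $\theta(d,A)(\frac12+\epsilon)\log Q+O(1)$ bits. Taking $d$ and $A$ large and $\epsilon$ small proves the claim.

## V. An Outer Bound at Every Resolution

**Theorem 2.** *Let $h$ be nondegenerate. There is a constant $c$, depending only on $h$, with the following property. For all exponents, every $Q\ge2$ and every code, some allocation $p$ satisfies*
$$R_j\ge\sum_{b=1}^mw_b\,p_{jb}\log Q\qquad(j\in[K]),$$
$$\sum_{b=a}^mw_b\,s_b(p)\log Q\ge-c-\sum_{j=1}^K\log^+\!\big(Q^{\delta_j}\sqrt{D_j}\big)\qquad(1\le a\le m).$$

For $r\in\mathcal R$, divide these inequalities by $\log Q$, let $Q\to\infty$, and then let $\epsilon\to0$. The set of allocations is compact, so we obtain (3). This is the converse part of Theorem 1.

In this section, $c$ and $C$ denote constants that depend only on $h$. Define the nested quantizers
$$W_j(t)=\big\lfloor2^{\lceil t\log Q\rceil}X_j\big\rfloor,\qquad W(t)=(W_1(t),\dots,W_K(t)).$$
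We write $\mathsf h$ for differential entropy, and use the standard bound
$$H(\lfloor Y\rfloor)\le\log\big(1+\sqrt{\mathbb EY^2}\big)+3.\tag{8}$$
Call $I\subseteq[K]$ *free at depth $t$* if $\#\{i\in I:\alpha_i>t\}\le\#\{l:\sigma_l\le t\}$. The next lemma says that the fine digits of a free set are nearly independent.

**Lemma 2.** *If $I$ is free at depth $t\ge0$ and $j\in I$, then*
$$I\big(X_j;\,W(t),X_{I\setminus j}\,\big|\,W_j(t)\big)\le c.$$

*Proof.* Write (1) as $X=\Phi G$, where $G=(S,N)$. We first construct a vector $v$ such that
$$|v|_2\le C,\qquad(\Phi v)_j=Q^{-t},\qquad(\Phi v)_i=0\ \ (i\in I\setminus j),\qquad|\Phi v|_\infty\le CQ^{-t}.\tag{9}$$

If $\alpha_j\le t$, give $v$ the single nonzero coordinate $Q^{\alpha_j-t}$ at $N_j$.

Otherwise, let $k=\#\{l:\sigma_l\le t\}$. By freeness and nondegeneracy, there is a bounded $x\in\mathbb R^k$ with $h_j^{[k]}x=1$ and $h_i^{[k]}x=0$ for all other $i\in I$ with $\alpha_i>t$. Give $v$ the coordinate $x_lQ^{\sigma_l-t}$ at $S_l$ for $l\le k$. Give it the coordinate $-(h_i^{[k]}x)Q^{\alpha_i-t}$ at $N_i$ whenever $\alpha_i\le t$, and set all remaining coordinates to zero. Then (9) holds.

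Decompose $G=G^\perp+\zeta v$, where $\zeta\sim\mathcal N(0,|v|_2^{-2})$ is independent of $G^\perp$. By (9), $X_{I\setminus j}$ is a function of $G^\perp$. Therefore
$$\mathsf h(X_j\mid W(t),X_{I\setminus j})\ge\mathsf h(X_j\mid G^\perp)-H(W(t)\mid G^\perp).$$
The first term on the right equals $\log(Q^{-t}/|v|_2)+\frac12\log(2\pi e)$.

Given $G^\perp$ and $\lfloor\zeta\rfloor$, each $W_i(t)$ takes at most $2C+2$ values. So (8) bounds the second term by $\log(1/|v|_2)+c$. It follows that the left side is at least $-t\log Q-c$. Since $\mathsf h(X_j\mid W_j(t))\le-t\log Q$, the lemma follows. ∎

*Proof of Theorem 2.* Sources and quantizers now denote blocks of $n$ samples. Lemma 2 adds over these samples. Hence every discrete function $Y$ of $X_j$ with finite entropy satisfies
$$H(Y\mid W(t),X_{I\setminus j})\ge H(Y\mid W_j(t))-cn\tag{10}$$
whenever $j\in I$ and $I$ is free at depth $t$.

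Append the wanted digits to each message by setting $\tilde U_j=(U_j,W_j(\delta_j))$. Define
$$y_{jb}=\tfrac1nI\big(U_j;W_j(t_b)\mid W_j(t_{b-1})\big),\qquad y_{j\infty}=\tfrac1nH(U_j\mid W_j(t_m)),$$
and define $\tilde y_{jb}$ like $y_{jb}$, with $\tilde U_j$ in place of $U_j$. For $j\in\mathcal A_b$, put
$$p_{jb}=\min\{1,\ y_{jb}/(w_b\log Q)\},$$
and put $p_{jb}=0$ otherwise. The rate inequalities follow from $R_j\ge H(U_j)/n\ge\sum_by_{jb}$.

We have $y_{jb}\le w_b\log Q+1$ and $\tilde y_{jb}\ge y_{jb}$. If $j\in\mathcal D_b$, then $\tilde U_j$ determines $W_j(t_b)$, so
$$\tilde y_{jb}=\tfrac1nH(W_j(t_b)\mid W_j(t_{b-1}))\ge w_b\log Q-c.$$
Here we used that the variance of $X_j$ lies between two positive constants. Thus, for $j\in\mathcal A_b$,
$$y_{jb}\le w_bp_{jb}\log Q+1,\qquad\tilde y_{jb}\ge w_b\bar p_{jb}\log Q-c.\tag{11}$$

Let $U$ and $\tilde U$ denote the full tuples. Apply (8) to the difference between each sample of $W_j(\delta_j)$ and its quantized reproduction. By concavity, $H(\tilde U\mid U)\le n\Gamma$, where
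$$\Gamma=c+\sum_j\log^+\big(Q^{\delta_j}\sqrt{D_j}\big).$$
Therefore
$$\begin{aligned}n\sum_j\Big(\sum_{b\ge a}y_{jb}+y_{j\infty}\Big)&=\sum_jH(U_j\mid W_j(t_{a-1}))\\&\ge H(\tilde U\mid W(t_{a-1}))-n\Gamma\\&=\sum_{b\ge a}I\big(\tilde U;W(t_b)\mid W(t_{b-1})\big)+H(\tilde U\mid W(t_m))-n\Gamma.\end{aligned}\tag{12}$$

We bound the terms on the right from below. The whole set $[K]$ is free at depth $t_m$, because at most $L$ of the $\alpha_j$ are infinite. The chain rule and (10) give
$$H(\tilde U\mid W(t_m))\ge\sum_jH(U_j\mid W(t_m),X_{[K]\setminus j})\ge n\sum_j(y_{j\infty}-c).\tag{13}$$

For band $b$, choose $I_b\subseteq\mathcal A_b$ of size at most $k_b$ such that $\sum_{j\in I_b}\bar p_{jb}=\mathrm{top}_{k_b}(\bar p_{1b},\dots,\bar p_{Kb})$. The set $I=I_b\cup([K]\setminus\mathcal A_b)$ is free at depth $t_{b-1}$. For $j\in I$, let $\Omega_j$ consist of $W(t_{b-1})$ and all $W_i(t_b)$ with $i\in I$, $i<j$. Then
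$$\begin{aligned}I\big(\tilde U;W(t_b)\mid W(t_{b-1})\big)&\ge\sum_{j\in I}I\big(\tilde U_j;W_j(t_b)\mid\Omega_j\big)\\&\ge\sum_{j\in I}\big[H(\tilde U_j\mid\Omega_j)-H(\tilde U_j\mid W_j(t_b))\big]\\&\ge n\sum_{j\in I}(\tilde y_{jb}-c),\end{aligned}\tag{14}$$
where the last step uses (10).

Substitute (13) and (14) into (12). The terms $y_{j\infty}$ cancel. The terms with $j\notin\mathcal A_b$ can be dropped, since $\tilde y_{jb}\ge y_{jb}$. There are at most $3K$ bands, so we are left with
$$\sum_{b\ge a}\Big(\sum_{j\in\mathcal A_b}y_{jb}-\sum_{j\in I_b}\tilde y_{jb}\Big)\ge-\Gamma-c.$$
Applying (11) completes the proof. ∎

## VI. The Many-Help-One Problem

Suppose sources $1,\dots,K-1$ are helpers, source $K$ has $\delta_K=\delta>0$, and encoder $K$ is silent. Assume $\alpha_j\ge\delta$ for all $j$. Put $k(t)=\#\{l:\sigma_l<t\}$, and assume $k(\delta)\le K-1$.

We compare the optimum with *Gaussian quantize-and-bin*, the Berger–Tung scheme with test channels $Y_j=X_j+Z_j$ for the helpers, where the $Z_j$ are independent Gaussians. Its sum rate is at least $I(X;Y)$ and its distortion is $\mathrm{Var}(X_K\mid Y)$. Time sharing is allowed.

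**Theorem 3.** *For generic $h$, the least achievable value of $r_1+\dots+r_{K-1}$ is*
$$\int_0^\delta\frac{K-1}{K-k(t)}\,dt.$$
*Gaussian quantize-and-bin needs at least $\int_0^\delta k(t)\,dt$.*

*Proof.* Give each helper $p_{jb}=1/(K-k_b)$ in the bands with $t_b\le\delta$, and set all other entries to zero. Every surplus is then zero, so the stated value is achievable.

For the lower bound, drop the restriction that $p_{jb}=0$ outside $\mathcal A_b$. The program is now convex and symmetric in the helpers, so we may assume they share a value $p_b$ in each band. The surplus is $(K-k_b)p_b-1$ if $t_b\le\delta$, and $(K-1-k_b)^+p_b$ otherwise.

Put $k=k(\delta)$, $k_b'=\min(k_b,k)$ and $x_b=w_b(K-k_b')p_b$. Then (3) implies
$$\sum_{b\ge a}x_b\ge(\delta-t_{a-1})^+\qquad\text{for all }a.$$
The sum rate is at least $\sum_bx_b(K-1)/(K-k_b')$. These coefficients are nondecreasing in $b$, so summation by parts gives the bound.

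Now consider quantize-and-bin with distortion at most $Q^{-2(\delta-\epsilon)}$. Put $t=\delta-2\epsilon$, with $\epsilon$ so small that $\sigma_k\le t$. Call a helper *fine* if $\mathrm{Var}\,Z_j\le Q^{-2t}$.

Suppose there are fewer than $k$ fine helpers. Together with source $K$, they form a set that is free at depth $t$. Take $v$ from (9) with $j=K$. Given $G^\perp$, the fine helpers reveal nothing about $\zeta$, and every other helper observes $\zeta$ in noise of variance at least $1/C^2$. Hence $\mathrm{Var}(X_K\mid Y)$ is at least a constant times $Q^{-2t}$. Such test channels can therefore be used only for a fraction $O(Q^{-2\epsilon})$ of the time.

During the remaining time there is a set $B$ of $k$ fine helpers, and
$$I(X;Y)\ge\tfrac12\log\det\mathrm{Cov}(X_B)+kt\log Q\ge\Big(kt-\sum_{l\le k}\sigma_l\Big)\log Q-O(1).$$
As $\epsilon\to0$, the coefficient of $\log Q$ tends to $\int_0^\delta k(t)\,dt$. ∎

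With $k$ equally strong components and $2k$ helpers, the optimal sum is $2k\delta/(k+1)<2\delta$. Quantize-and-bin needs $k\delta$, and a centralized encoder needs $\delta$.

Theorem 3 also shows that cut-set bounds are loose. Take three helpers, $L=2$, $\sigma=(0,\frac13)$ and $\delta=1$. The cut-set bounds require rate $\frac23$ from each pair of helpers and rate $1$ in total, so they allow the point $(\frac13,\frac13,\frac13)$. The true minimum sum rate is $\frac43$.

## VII. Conclusion

For almost every geometry, the first-order rate region of Gaussian distributed source coding is described by a small linear program. Structured codes are useful on a set of geometries of full measure, and their advantage over Gaussian quantize-and-bin grows without bound with the dimension of the source.

Several questions remain. The hashes approach the optimal rates slowly, and we do not know the true second-order term. We also do not know the region for rational $h$, where Theorem 2 still applies if $h$ is nondegenerate but our construction does not. Finally, we have not treated encoders that observe vectors.

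## Appendix: Achievability for Theorem 1 for Arbitrary $K$

Let $p$ be an allocation satisfying (3).

### A. Layers

For a set $J\subseteq\mathcal A_b$, define its surplus in band $b$ as
$$|J|-\min(|J\cup\mathcal D_b|,\,k_b).$$
For $0<u<1$, put $J_b(u)=\{j:p_{jb}>u\}$. Then $J_b(u)\cup\mathcal D_b=\{j:\bar p_{jb}>u\}$. Hence the surplus of $J_b(u)$, averaged over $u$, equals $s_b(p)$.

The map $J_b$ takes finitely many values. Divide band $b$ into intervals called *layers*, one for each value $J$. The width of that layer is $w_b$ times the measure of $\{u:J_b(u)=J\}$, and $J$ is its *active set*. Encoder $j$ is active on layers of total width $\sum_bw_bp_{jb}\le r_j$.

Within each band, order the layers so that surplus is nondecreasing with depth. Let $s(t)$ be the surplus of the layer containing $t$. The function $t\mapsto\int_t^{t_m}s$ is concave on each band. By (3), it is nonnegative at the band endpoints. Therefore
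$$\int_t^{t_m}s(t')\,dt'\ge0\qquad\text{for all }t\in[0,t_m].\tag{15}$$

Consider a layer in band $b$ with active set $J$. Put $E=J\cup\mathcal D_b$ and $\rho=\min(|E|,k_b)$, so that its surplus is $|J|-\rho$.

- If $|J|<\rho$, choose a set $F\subseteq\mathcal D_b\setminus J$ of $\rho-|J|$ *imported* sources, and put $B=J\cup F$.
- If $|J|\ge\rho$, put $F=\emptyset$ and choose $B\subseteq J$ of size $\rho$. The sources in $J\setminus B$ are *spare*.

In both cases $|B|=\rho$. If $E\ne B$, then $|B|=k_b$, so (2) defines coefficients $c_{ij}$ for this layer, for all $i\in[K]$ and $j\in B$.

### B. Matching Spare Sources to Imported Sources

Each imported source creates a *demand* equal to the interval of its layer. Each spare source creates an *offer* equal to the interval of its layer.

Process the demands from the deepest to the shallowest. By (15), enough unused length is always offered in deeper layers. So each demand can be cut into finitely many pieces, and these can be matched to disjoint pieces of deeper offers with the same lengths.

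Subdivide each layer of positive surplus at all the cut points of its offers, keeping the same $J$ and $B$. Subdivide the matched demand pieces correspondingly. We obtain a finite system of layers, independent of $Q$, with the following properties.

1. Each spare source $i$ of a layer $(t-w,t]$ is either unused or *serves* one imported source $i'$ on one interval $(t'-w,t']$, where $t'\le t-w$.
2. The intervals on which an imported source is served partition the layer in which it is imported.

### C. Encoding

Fix $\epsilon>0$ smaller than every layer width. For a layer $(t-w,t]$, define generators $g_{ij}$, with $i\in E\setminus B$ and $j\in B$, by
$$g_{ij}=\begin{cases}c_{ij}+Q^{t'-t+\epsilon}\,c_{i'j}&\text{if }i\text{ is spare and serves }i'\text{ on }(t'-w,t'],\\c_{ij}&\text{otherwise.}\end{cases}$$
Since $t'-t+\epsilon<0$, these converge to the $c_{ij}$, which are algebraically independent.

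Every encoder in $J$ sends the hash of its source with these generators, scale $V=Q^{t-2\epsilon}$ and range $Z=Q^{w+2\epsilon}$. All encoders in a layer use the same multipliers. If there are $\ell$ layers, (6) gives
$$R_j\le\theta(d,A)(r_j+2\ell\epsilon)\log Q+O(1).\tag{16}$$
An encoder with $r_j=0$ is active in no layer and sends nothing. Below, $T$ denotes the largest of the layers' constants from Lemma 1.

### D. Decoding

Take two typical realizations with equal hashes, and let $\Delta_i$ be the differences of their sources. In a layer $(t-w,t]$ of band $b$, we can write
$$\Delta_i=h_i^{[k_b]}x+e_i,\qquad|e_i|=O\big((Q^{-t}+Q^{-\alpha_i})\log Q\big),\tag{17}$$
with the same $x\in\mathbb R^{k_b}$ for all $i$. This holds because $\sigma_l\ge t_b\ge t$ for $l>k_b$. For $i\in E$ we have $\alpha_i\ge t$, so $Ve_i=o(1)$.

We first record what a spare source provides. Suppose that in this layer $i$ serves $i'$ on $(t'-w,t']$. By (2) and (17),
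$$\sum_{j\in B}g_{ij}\Delta_j-\Delta_i=Q^{t'-t+\epsilon}(\Delta_{i'}-e_{i'})+\sum_{j\in B}g_{ij}e_j-e_i.$$
Since $\alpha_{i'}\ge\delta_{i'}\ge t'$, we have $Q^{t'-\epsilon}e_{i'}=o(1)$. Multiplying by $V$ therefore gives
$$V\Big(\sum_{j\in B}g_{ij}\Delta_j-\Delta_i\Big)=Q^{t'-\epsilon}\Delta_{i'}+o(1).$$
All sources on the left are active. Rule (7) yields
$$|\Delta_{i'}|\le Q^{-(t'-w)+3\epsilon}\quad\Longrightarrow\quad|\Delta_{i'}|<TQ^{-t'+\epsilon}.\tag{18}$$
This implication uses only typicality and equality of the hashes. It needs no earlier decoding in the deeper layer.

We now prove by induction over the layer endpoints $t$ that, for large $Q$,
$$|\Delta_i|\le Q^{-t+3\epsilon}\qquad\text{whenever }\delta_i\ge t.\tag{19}$$
At $t=0$ this holds because $\Delta_i=O(\log Q)$. Suppose it holds at the left end of a layer $(t-w,t]$ in band $b$. The sources with $\delta_i\ge t$ are those in $\mathcal D_b$. We treat them in three groups, in order.

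1. **Imported sources, $i\in F$.** Apply (18) successively to the intervals on which $i$ is served. Each conclusion implies the next hypothesis, since $T\le Q^{2\epsilon}$. The last interval ends at $t$, so $|\Delta_i|<TQ^{-t+\epsilon}$.

2. **Active sources, $i\in J\cap\mathcal D_b$.** By the induction hypothesis, $|V\Delta_i|\le Q^{w+\epsilon}\le Z$. Rule (7), applied to the hash of source $i$ alone, gives $|\Delta_i|<TQ^{-t+2\epsilon}$.

3. **The remaining sources, $i\in\mathcal D_b\setminus(J\cup F)$.** Here $i\in E\setminus B$ and $g_{ij}=c_{ij}$. By the first group, $V\Delta_j=o(1)$ for $j\in F$. Hence (2) and (17) give
$$V\Delta_i=V\sum_{j\in B\cap J}g_{ij}\Delta_j+o(1).$$
Again $|V\Delta_i|\le Z$, so rule (7) gives $|\Delta_i|<TQ^{-t+2\epsilon}$.

For large $Q$ we have $T\le Q^\epsilon$, which completes the induction.

Each $\delta_i$ is a layer endpoint, so (19) gives $|\Delta_i|\le Q^{-\delta_i+3\epsilon}$. The decoder of Section IV-A therefore attains $D_i\le2Q^{-2(\delta_i-3\epsilon)}$ for large $Q$. Taking $d$ and $A$ large and $\epsilon$ small in (16) shows that $r\in\mathcal R$. ∎
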